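# On three-valued encodings of classical logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which three-valued truth tables allow classical logic to be recovered by an efficient translation? We answer this for arbitrary connectives and designated values, in languages with a constant for each value. Either classical logic translates into the logic in polynomial time, or its tautologies are decidable in polynomial time, or it belongs to one explicitly described family. The logics of that family are decidable in time $n^{O(\log n)}$, yet are at least as hard as finding cliques of logarithmic size. The applicable case can be computed from the tables. The three cases are disjoint unless 3-SAT with $m$ clauses can be solved in time $2^{O(\sqrt m)}$.

## 1. Encoding classical logic

This paper determines which three-valued logics are rich enough to do the work of classical logic. Da Ré, Szmuc, Chemla and Égré [5] found all the three-valued tables for negation, conjunction and disjunction that reproduce the classical inferences, under five definitions of validity. Devyatkin [6] treats arbitrary connectives when validity is preservation of designated values.

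These results concern literal agreement, which is only one way of containing classical logic. Łukasiewicz's three-valued logic rejects Excluded Middle. But if each variable $p$ is replaced by $\neg(p\to\neg p)$, a formula becomes one of its tautologies exactly when the original is a classical tautology. Some bound on such translations is needed, since otherwise the translator could decide the formula itself. With polynomial time as the bound, the question becomes: *which three-valued logics admit a translation that preserves and reflects classical tautologies, and how difficult are those that do not?*

For two values the answer is Lewis's dichotomy [13]; see also [9]. Every set of Boolean connectives either encodes classical logic or has a polynomial-time decision procedure. The proof uses Post's list of the sets of truth functions closed under composition, of which only seven contain both constants. With three values there are continuum many such sets containing all constants [1], so this method is unavailable.

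We show that the dichotomy itself fails for three values, under a mild complexity hypothesis, and we find the classification that replaces it. A third degree of difficulty appears, and it always arises from the same mechanism.

Section 2 gives the definitions and Section 3 the results. Section 4 compares them with work on equations over finite algebras and returns to the role of the third value. The proof of the classification is in the Appendix.

## 2. Definitions

### 2.1 Logics and tautologies

**Definition 2.1.** A *scheme* is a finite set of operations on $V=\{0,\frac12,1\}$, of any arities, that includes the three constants. A *logic* is a scheme together with a set $D\subseteq V$ of designated values. A *tautology* is a formula that takes a value in $D$ under every valuation.

Our languages are thus constant-expressive in the sense of [4]. The definition covers theoremhood for all five consequence relations of [5]: take $D=\{1\}$ for $ss$, $ts$ and $ss\cap tt$, and $D=\{1,\frac12\}$ for $tt$ and $st$.

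An operation is *definable* if some formula expresses it. A *definitional expansion* adds finitely many definable operations as connectives. The *size* $n$ of a formula is its number of distinct subformulae, which we call *nodes*. Our algorithms accept formulae with shared nodes, while our reductions produce fully written-out formulae. All bounds therefore hold for both representations.

### 2.2 Three degrees of difficulty: tractable, intermediate, hard

An instance of LogClique is a graph whose $N$ vertices are divided into at most $\log_2N$ classes. The question is whether some clique meets every class. This is the partitioned form of a problem studied in [8, 15].

**Definition 2.2.** A logic is:

- *tractable* if its tautologies can be recognized in polynomial time;
- *hard* if a polynomial-time translation from classical formulae into some definitional expansion preserves and reflects tautologies;
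- *intermediate* if its non-tautologies can be recognized in polynomial time with $O(\log^2n)$ nondeterministic bits, and LogClique reduces in polynomial time to the non-tautologies of some definitional expansion.

The hard logics are those that encode classical logic, and their tautology problem is coNP-complete. Intermediate logics are decidable in time $n^{O(\log n)}$. We use the following hypothesis only to separate the three notions.

> **(H)** 3-SAT with $m$ clauses cannot be solved in time $2^{O(\sqrt m)}$.

This is a weak form of the Satisfiability Hypothesis of Stearns and Hunt [18]. We do not assume the Exponential Time Hypothesis, on whose status see [14].

**Fact 2.3.** *Under (H), no logic has two of the three properties.*

*Proof.* If a hard logic were tractable or intermediate, 3-SAT would be solvable in quasi-polynomial time. If an intermediate logic were tractable, LogClique would be in P, and a standard reduction (compare [8]) would contradict (H). Split $m$ clauses into $\lceil\sqrt m\rceil$ groups of at most $\lceil\sqrt m\rceil$ clauses. Take as classes the satisfying partial assignments of each group, join compatible assignments, and pad with isolated vertices. The resulting graph has $2^{O(\sqrt m)}$ vertices. ∎

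### 2.3 Exceptional logics: overview of the results

Sums and products of Boolean values are taken modulo 2.

**Definition 2.4.** A logic is *exceptional* if its values can be renamed $0,1,*$, with $0$ designated and $1$ undesignated, so that the following conditions hold. Here $\delta$ is the characteristic function either of $\{0,1\}$ or of $\{*\}$.

1. For each connective $f$, the value $\delta(f(x_1,\dots,x_k))$ is a constant or a conjunction of some of the $\delta(x_i)$. Some definable $f$ satisfies $\delta(f(x,y))=\delta(x)\wedge\delta(y)$.
2. Each definable operation that maps $\{0,1\}^k$ into $\{0,1\}$ depends there on at most one argument.
3. The expressions $w+\delta(y)$ and $w\cdot(\delta(y)\vee\delta(z))$ are definable.
4. The expression $w\cdot(1+\delta(y))$ is not definable.

In conditions 3 and 4, an expression counts as definable if some definable operation agrees with it for all $w\in\{0,1\}$ and all $y,z\in V$.

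In an exceptional logic a formula carries a single bit, which can be flipped or erased according to where the value $*$ occurs. We shall see that these logics are intermediate and that all the others obey a dichotomy.

## 3. Main classification results

### 3.1 Negative result: the dichotomy fails

Let $\mathbf Y$ consist of the constants and the following three connectives.

$$
\begin{array}{c|ccc}\circ&1&\frac12&0\\\hline 1&0&\frac12&0\\ \frac12&\frac12&\frac12&\frac12\\ 0&0&\frac12&0\end{array}
\qquad
\begin{array}{c|ccc}\triangleright&1&\frac12&0\\\hline 1&1&0&1\\ \frac12&\frac12&\frac12&\frac12\\ 0&0&1&0\end{array}
\qquad
[x,y,z]=\begin{cases}x\circ x&\text{if }y=z=\frac12,\\ x&\text{otherwise.}\end{cases}
$$

We need a familiar fact about sparse polynomials.

**Fact 3.1.** *Let $Q$ be a sum of $M$ monomials over $\mathbb F_2$. A maximal Boolean point at which $Q=1$ has at most $\log_2M$ zeros.*

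*Proof.* Fix the coordinates that equal 1. By maximality, the remaining function of the other $k$ coordinates is $\prod_i(1+y_i)$. Its unique multilinear form has $2^k$ monomials. ∎

**Theorem 3.2.** *With $D=\{1\}$ or $D=\{1,\frac12\}$, the scheme $\mathbf Y$ is intermediate, and the lower bound needs no expansion. For each fixed $k$, every tuple of values taken by $k$ formulae of total size $n$ is taken under a valuation with $O(\log n)$ nonzero variables.*

*Proof.* Let $\delta(\frac12)=0$ and $\delta(0)=\delta(1)=1$. For classical $w$ we have $w\triangleright y=w+1+\delta(y)$.

*Lower bound.* Take a graph with classes $C_1,\dots,C_\ell$, where $\ell\ge1$, and a variable $p_v$ for each vertex. Call $v$ selected if $p_v=\frac12$. For $I\subseteq\{1,\dots,\ell\}$, let $M_I$ be the $\circ$-product of $0$ and all the variables of the classes indexed by $I$. Start from $0$ and apply $\triangleright M_I$ for each $I$ in turn. The resulting value is

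$$\sum_I\bigl(1+\delta(M_I)\bigr)=\prod_{i=1}^{\ell}\Bigl(1+\prod_{v\in C_i}\delta(p_v)\Bigr).$$

It is 1 exactly when every class contains a selected vertex. Next apply $[\,\cdot\,,p_u,p_v]$ for each pair of distinct nonadjacent vertices, and finally $\triangleright\frac12$. The formula takes the value 0 if the selected vertices form a clique meeting every class, and 1 otherwise. Since $2^\ell\le N$, it has $O(N^2)$ symbols.

*Upper bound.* For each node $s$, the value $\delta(s)$ is a constant or a monomial in the $\delta(p_i)$. Fix formulae $t_1,\dots,t_k$ and a valuation.

If $t_i$ has value $\frac12$, freeze a variable that makes its monomial vanish, if one is needed. Otherwise descend from $t_i$ through first arguments. Stop at a variable, a constant, a $\circ$-node, or a bracket whose last two arguments have value $\frac12$. In the first case freeze that variable. In the last, freeze at most two variables that keep those arguments at $\frac12$.

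Now set to 0 all unfrozen classical variables, and any subset of the unfrozen variables of value $\frac12$. No new node takes the value $\frac12$, so each descent stops at the same node with the same value. The value of $t_i$ is that value plus the terms $1+\delta(s)$ contributed by the $\triangleright$-nodes passed on the way.

The condition that all the $t_i$ keep their values therefore has the form $Q=1$, where $Q$ has at most $(n+1)^k$ monomials. By Fact 3.1 it can be met with at most $k\log_2(n+1)$ unfrozen variables left at $\frac12$. Such a valuation is described by $O(\log^2n)$ bits. ∎

### 3.2 Positive result: the trichotomy

**Theorem 3.3.** *Every exceptional logic is intermediate. Every other logic is tractable or hard. There is an algorithm which, given the truth tables and the designated values, names one of the three properties that the logic has.*

*Proof.* See Section A.5 of the Appendix. ∎

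The theorem is unconditional. Under (H) it partitions the three-valued logics into three nonempty classes, and decides in particular which of them encode classical logic.

Recall from [5] that a connective is *Boolean normal* if it behaves classically on classical values.

**Corollary 3.4.** *A logic that defines a Boolean normal negation and conjunction is tractable or hard, whatever its other connectives.*

*Proof.* Suppose it is exceptional. If $*$ is $\frac12$, conjunction violates condition 2. Otherwise $\delta$ separates the classical values, and negation violates condition 1. ∎

## 4. Comparisons and perspectives

### 4.1 Equations over finite algebras

When $c$ is the only undesignated value, a non-tautology is a circuit $t$ for which $t(\bar x)=c$ has a solution. Idziak and Krzaczkowski [12] study circuit equations over finite algebras, also up to definitional expansion. Their classification results concern congruence modular varieties.

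Their Problem 5 asks for which finite algebras the equations $t(\bar x)=c$ can be decided in polynomial time. Their Problem 6 asks for a dichotomy for these equations, allowing Cook reductions. Under (H), Theorem 3.3 answers the first for all three-element algebras. Theorem 3.2 answers the second negatively, at the smallest possible size. Taking $k=2$ there gives the same bounds for two-sided equations and for refuting identities over $\mathbf Y$.

The closest precedent for Theorem 3.2 is due to Idziak, Kawałek and Krzaczkowski [11], who propose larger, nilpotent algebras of intermediate complexity. Their upper bounds assume an unproved lower bound for modular circuits. Ours needs no assumption.

Theorem 3.3 stands to Lewis's theorem as Bulatov's classification of three-valued constraint problems [3] stands to Schaefer's theorem [17]. The outcomes differ because constraints can always be conjoined, whereas a logic need not define any conjunction.

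### 4.2 Philosophical perspectives

One question raised in [5] is whether the third value does any work, or merely duplicates a classical one. Our results give it a computational answer. Under (H), the logics of $\mathbf Y$ are not intertranslatable in polynomial time with any two-valued truth-functional logic, whatever its connectives. The third value can thus yield a degree of difficulty that two values cannot. By Corollary 3.4, this happens only when the familiar classical connectives are not all available.

The classification has limits. It uses constants for all three values. Its lower bounds allow defined connectives, so it does not classify written-out formulae over each fixed choice of primitives. It also concerns single formulae rather than inferences with premises. We do not settle these variants here.

## Appendix A: proofs

Put $F=V\setminus D$. A *solution* of a formula is a valuation giving it a value in $F$. We must either decide whether solutions exist or reduce an NP-complete problem to that question. The names of the values no longer matter, and we change them freely. A *congruence* is an equivalence relation on $V$ preserved by all connectives, or equivalently by all definable unary operations.

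### A.1 Tools common to several cases

We use two classical theorems.

**Post [16].** Seven sets of Boolean functions contain the projections and constants and are closed under composition. They are $\mathsf{Id}$, $\mathsf{Neg}$, $\mathsf{And}$, $\mathsf{Or}$, $\mathsf{Lin}$, $\mathsf{Mon}$ and $\mathsf{All}$. Besides the constants, their generators are respectively: none; $\neg$; $\wedge$; $\vee$; $+$; $\{\wedge,\vee\}$; and $\{\wedge,\neg\}$.

**Schaefer [17].** Call $\wedge$, $\vee$, ternary majority and $x+y+z$ the *Schaefer operations*. They preserve exactly the Horn, dual Horn, 2-CNF and affine relations, respectively. Let a family of Boolean relations be closed under substituting constants. Then either one Schaefer operation preserves all its members, or satisfiability of conjunctions of constraints from some finite subfamily is NP-complete.

Fix a two-element set $E\subseteq V$. Call its elements low and high, and read them as Boolean values. For $X\subseteq V$, let $[t\in X]$ be the set of valuations into $E$ under which $t$ has a value in $X$. Let $\tilde t$ result from writing $t$ out as a tree and giving each variable occurrence its own variable.

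**Lemma A.1.**

*(a) For $m\in\{\wedge,\vee\}$, there is a polynomial-time test for emptiness of $[t\in X]$ that is correct whenever $m$ preserves $[\tilde t\in X]$.*

*(b) If one Schaefer operation $m$ preserves $[t\in X]$ for all $t$, emptiness is decidable in polynomial time.*

*Proof.* (a) This is arc consistency; compare [7]. Say $m=\wedge$. Maintain a set $I$ of variables known to be high throughout $[t\in X]$, initially empty. Call a member of $[\tilde t\in X]$ *admissible* if all occurrences of variables in $I$ are high.

Compute bottom-up the values that each node can take when its variable occurrences vary independently, subject to $I$. Disjoint subtrees of $\tilde t$ share no variables. Hence the set of values that an occurrence takes under admissible valuations is determined by its parent node, its argument position and the corresponding set for its parent. We can therefore compute top-down, for each node, the at most eight sets that arise at its occurrences.

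If there is no admissible valuation, $[t\in X]$ is empty. If some occurrence of a variable outside $I$ is always high, add that variable to $I$ and repeat. Otherwise the meet of all admissible valuations is admissible and is low at every occurrence of a variable outside $I$. It gives a member of $[t\in X]$.

(b) By (a), assume that $m$ is majority or $x+y+z$. Describe an $m$-closed set by all the clauses of length at most two that it satisfies, or by a reduced linear system, respectively. From such descriptions we can compute one for an intersection. We can also compute one for a union that is known to be $m$-closed, by taking the common clauses or the affine hull.

Call $Y\subseteq V$ *observable* if it is an intersection of sets $g^{-1}(X)$ with $g$ definable and unary, the empty intersection being $V$. Then $[t\in Y]$ is $m$-closed. Let $Y_a$ be the least observable set containing $a$. Preimages of observable sets under definable unary operations are observable. Changing one argument at a time, we obtain for observable $Y$

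$$[f(s_1,\dots,s_k)\in Y]=\bigcup_{f(a_1,\dots,a_k)\in Y}\ \bigcap_j\,[s_j\in Y_{a_j}].$$

This yields descriptions for all nodes, bottom-up. ∎

**Lemma A.2.** *Suppose every formula with a solution has one with values in $E$. Suppose also that there is a conjunction for $F$, that is, a definable $c$ with $c(x,y)\in F$ iff $x,y\in F$. Then the logic is tractable or hard.*

*Proof.* Apply Schaefer's theorem to the sets $[t\in F]$. In the first alternative use Lemma A.1(b). In the second, add the finitely many formulae concerned as connectives, and join constraints with $c$. ∎

**Lemma A.3.** *Let $U=\{a,b\}$ with $a<b$. Suppose a definable $e:V\to U$ is the identity on $U$, and definable operations act on $U$ as $\wedge$ and $\vee$. Then either the logic is hard, or every formula with a solution in $U^n$ has a constant solution in $U^n$.*

*Proof.* Identifying the variables of equal value in a counterexample gives a binary $h$ with $h(b,a)\in F$ and $h(a,a),h(b,b)\notin F$. Given a CNF, obtain $f$ by replacing each $\neg p_i$ with a new variable $q_i$, and let $g=\bigvee_i(p_i\wedge q_i)$. Pass every variable through $e$. Then $h(f,f\wedge g)\in F$ iff $f=b$ and $g=a$. This is possible iff the CNF is satisfiable. ∎

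The next lemma is related to the algorithms for modular constraints in [2].

**Lemma A.4.** *Fix $r$ and a Schaefer operation $m$. Given a conjunction of $m$-closed constraints of arity at most $r$, we can compute in polynomial time a list of models with the following property. Every $\mathbb F_2$-polynomial of degree at most $r$ takes on the list all the values that it takes on the models.*

*Proof.* It suffices to treat the value 1. In the Horn case, list the least model $C_I$ containing $I$, when there is one, for each set $I$ of at most $r$ variables. On models $y$, the monomial with variables $I$ is zero or the indicator of $C_I\subseteq y$. Collect equal indicators. If the polynomial is nonzero on some model, some indicator survives, and the polynomial is 1 at a minimal surviving $C_I$.

The dual Horn case is symmetric. A satisfiable 2-CNF becomes Horn when variables are complemented to make the zero vector a model. In the affine case, parametrize the models and list the parameter vectors with at most $r$ ones. A minimal monomial again supplies the required point. ∎

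**Lemma A.5.** *Let $T$ be one of Post's seven sets. Let $\mathcal R$ be a family of Boolean relations closed under substituting functions from $T$ for coordinates.*

*(a) If $\mathcal R$ lacks one of the unary relations $\{0\},\{1\}$, its members are all upward closed or all downward closed.*

*(b) If $\mathcal R$ contains both and is preserved by a Schaefer operation, it is preserved by one that commutes with every function in $T$.*

*Proof.* (a) By substituting constants, a failure of upward closure yields $\{0\}$, and a failure of downward closure yields $\{1\}$.

(b) If $\wedge\in T$, then $\mathcal R$ contains $\neg(y_1\wedge y_2\wedge y_3)$, which among the Schaefer operations only $\wedge$ preserves. The dual statement holds if $\vee\in T$. These cases exclude each other, so $T$ is $\mathsf{And}$ or $\mathsf{Or}$ and the operation commutes with it.

If $T=\mathsf{Lin}$, the relation $y_1+y_2+y_3=0$ forces the affine operation. If $T=\mathsf{Neg}$, preservation by one of $\wedge,\vee$ implies preservation by both, hence by majority. Both ternary operations commute with $\neg$. The case $T=\mathsf{Id}$ is immediate. ∎

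**Lemma A.6.** *If $F$ is a union of classes of a congruence other than the identity, the logic is tractable or hard. Otherwise, for any $a\ne b$, some definable unary operation maps exactly one of $a,b$ into $F$.*

*Proof.* The cases $F=\emptyset$ and $F=V$ are trivial. Otherwise the quotient has two elements. If it defines $\mathsf{All}$, the logic is hard. If not, its functions are all monotone or all affine, and their satisfiability is in P.

For the second claim, the relation "$g(a)\in F$ iff $g(b)\in F$, for all definable unary $g$" is a congruence, and $F$ is a union of its classes. ∎

In Sections A.2 and A.3 we assume that the second case of this lemma holds.

### A.2 The proofs for simple schemes

A scheme is *simple* if it has no congruence with exactly two classes. We use the localization method of tame congruence theory [10], proving directly what is needed. The first step below is a case of Pálfy's theorem, also found there.

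**Theorem A.7.** *A logic with a simple scheme is tractable or hard.*

*Proof.* Suppose first that every definable unary operation is constant or a permutation. Identify $V$ with $\mathbb Z_3$, so that these operations are affine. Every definable binary $g$ is then $kxy$ plus an affine function. If $k\neq0$, the operation $g(x,x)$ takes exactly two values, so $k=0$. Thus the slope of a formula in one variable does not depend on the others. Every formula is therefore affine, and the logic is tractable.

Otherwise some definable unary $g$ has a two-element range $U=\{a,b\}$. The relation "$gh(x)=gh(y)$ for all definable unary $h$" is a congruence and is not the full relation. Hence:

> **(S)** Any two values are separated by a definable unary operation into $U$.

Squaring an operation that separates $a$ from $b$ gives a definable $e:V\to U$ that is the identity on $U$. Call $(h(a),h(b))$ an *arc* when $h$ is definable and $h(a)\ne h(b)$. The equivalence relation generated by the arcs is a congruence, so the arcs connect $V$.

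Let $K_U$ consist of the restrictions to $U$ of the definable operations into $U$. It is one of Post's seven sets.

If $K_U=\mathsf{All}$, the logic is hard. Evaluate a Boolean formula on the $e(p_i)$, and then apply an operation that maps exactly one of $a,b$ into $F$.

If $K_U\subseteq\mathsf{Lin}$, read $U$ as $\mathbb F_2$. A definable $g$ into $U$, with all but two arguments fixed, satisfies
$$g(x,y)+g(x',y)+g(x,y')+g(x',y')=0$$
whenever $(x,x')$ and $(y,y')$ are arcs. Summing along paths extends this to all pairs, so $g$ is a sum of unary functions.

By (S), the value of a formula $t$ is determined by three such sums. The indicator of $t\in F$ is therefore a sum of functions of at most three variables each. Take a solution with the fewest variables different from $a$, and sum the indicator over all ways of resetting some of them to $a$. The total is 1. It would be 0 if there were more than three such variables, so the logic is tractable.

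It remains to treat $K_U\in\{\mathsf{And},\mathsf{Or},\mathsf{Mon}\}$, where $a<b$. Let $\sqsubseteq$ be the reflexive transitive closure of the arcs. All connectives preserve it. Definable operations into $U$ are monotone from $\sqsubseteq$ to $\le$, so (S) makes $\sqsubseteq$ a partial order. It is connected, and its covering pairs are arcs. Exchanging $a$ and $b$ reverses it, so there are two cases.

**Case 1: a chain $\bot\sqsubset c\sqsubset\top$.** Unless $F=\{c\}$, monotonicity shows that it suffices to test the constant valuations $\bot$ and $\top$. So let $F=\{c\}$.

Suppose $K_U=\mathsf{Mon}$ and the second alternative of Lemma A.3 holds. Given a solution, choose for each variable an arc containing both its value and $c$, and substitute the operation defining that arc. The lemma yields a solution in $\{\bot,c\}^n$ or in $\{c,\top\}^n$. A second application yields a constant solution, so the logic is tractable.

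Otherwise we may assume $K_U=\mathsf{And}$. Let $W$ be the upward closed set of valuations at which $t\ne\bot$. By (S), it is the preimage of $b$ under a definable operation into $U$. If two coordinates of a point can each be lowered one step within $W$, then both can be lowered together, since otherwise $\vee\in K_U$.

Every point of $W$ is reachable from the top by such steps. By Newman's lemma, a nonempty $W$ therefore has a least element, and greedy descent finds it. The formula has a solution iff that element is one.

**Case 2: a least value $\bot$ below incomparable values $0,1$.** If $\bot\in F$, the constant valuation $\bot$ decides the question, since there $t$ has value $\bot$ unless $t$ is constant. So let $F\subseteq\{0,1\}$. Solutions can then be taken in $\{0,1\}^n$.

Suppose $K_U=\mathsf{Or}$, and let $x$ be such a solution. Compose $t$ with an operation into $U$ that separates $\bot$ from $t(x)$. On the valuations below $x$, the result is a constant or a disjunction. Hence some valuation below $x$, with at most one coordinate other than $\bot$, gives $t$ the same value. The logic is tractable.

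Suppose $\wedge\in K_U$. Call $c\in\{0,1\}$ *testable* if some definable $g_c:V\to U$ has $g_c^{-1}(b)=\{c\}$. By (S) and monotonicity, at least one value is testable.

If both are, let $h_c$ define the arc $(\bot,c)$. Then $h_c(g_c(x)\wedge g_c(y))$ is a conjunction for $\{c\}$, and Lemma A.2 settles $F=\{c\}$. For $F=\{0,1\}$, the logic is tractable if both singleton cases are. Otherwise it is hard, by the reduction $t\mapsto h_c(g_c(t))$.

If only 0 is testable, consider the relation "$g(x)\le g(y)$ for all definable $g:V\to U$". It is preserved by the connectives, and it is the chain $\bot\prec1\prec0$. If $0\in F$, the constant valuation 0 decides the question.

Finally let $F=\{1\}$. If solutions in $\{0,1\}^n$ can always be chosen with at most one 1, the logic is tractable. Otherwise take a counterexample and a solution with the fewest ones, and free two of them. This gives a binary $h$ with $h(1,1)=1$. By minimality and preservation of $\preceq$, we have $h(0,1)=h(1,0)=h(0,0)=0$. Every pair other than $(1,1)$ lies $\sqsubseteq$-below one of these three pairs, so $h$ is a conjunction for $F$. Lemma A.2 applies. ∎

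### A.3 The proofs for non-simple schemes

Suppose now that a congruence has classes $B$ and $\{*\}$. Exactly one element of $B$ is in $F$. Call it 1 and the other 0, so that $F=\{1\}$ or $F=\{1,*\}$.

Call the values in $B$ *defined*, and let $\delta$ be the characteristic function of $B$. The *pattern* of a tuple is its image under $\delta$. From now on $E=\{*,1\}$, and valuations into $E$ are identified with their patterns.

Two of Post's sets describe the scheme.

- $T$ consists of the functions $\delta_t$ given by $\delta(t(x))=\delta_t(\delta x)$.
- $K$ consists of the restrictions to $B$ of the definable operations that map $B^k$ into $B$.

If a connective $f$ is defined on arguments of pattern $p$, it acts on the defined arguments by a *local function* $f_p\in K$. If $K\subseteq\mathsf{Mon}$, solutions can be taken in $E^n$. A formula is *total* if it is always defined.

When $\neg\in T$, fix a definable $\nu$ with $\delta_\nu=\neg$. If $T=\mathsf{All}$, the logic is hard: compute a Boolean formula on patterns, apply $\nu$, and separate its two possible values by Lemma A.6.

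So assume $T\ne\mathsf{All}$. Totality is then decidable in polynomial time. Either $T=\mathsf{Mon}$, or $T$ is *tame*, meaning contained in $\mathsf{And}$, $\mathsf{Or}$ or $\mathsf{Lin}$. For tame $T$, each $\delta_t$ can be computed explicitly.

Three kinds of definable operations will matter.

- A *retraction* maps $V$ into $B$ and is the identity on $B$.
- A *guard* $\gamma$ satisfies $\gamma(w,y)=w$ and $\gamma(w,*)=*$ for $w,y\in B$.
- For $\beta\in B$, the operation $\varepsilon_\beta$ fixes $*$ and maps $B$ to $\beta$.

**Lemma A.8.** *Let $v=f(s_1,\dots,s_k)$ be defined under a valuation that gives its arguments the pattern $p$. Suppose $f_p$ depends on the $j$th argument.*

*(a) Let $K\subseteq\mathsf{Mon}$ or $K=\mathsf{Neg}$. If $v$ is total and $s_j$ is not, there is a retraction.*

*(b) Let $K\subseteq\mathsf{Neg}$, or let $K=\mathsf{Or}$ with $\varepsilon_0$ definable. If $s_j$ is total and $v$ is not, there is a guard.*

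*Proof.* Choose a valuation making the non-total formula undefined, and take the constant valuation $*$ if $T$ is monotone. Let $p'$ be the resulting pattern of the arguments. Then $p'\le p$ unless $\nu$ is available.

Choose values $c_i$, for $i\ne j$, of pattern $p_i$, at which $f$ is nonconstant on $B$ in its $j$th argument. Obtain $g(w,y)$ from $f$ by putting $w$ in position $j$ and, in each other position $i$,
$$c_i\ \text{ if }p_i=p_i',\qquad y\ \text{ if }p_i>p_i',\qquad \nu(y)\ \text{ if }p_i<p_i'.$$

In (a), $g(*,*)\in B$. Also $g(0,0)\ne g(1,1)$, either by monotonicity or because $f_p$ depends on no other argument. The square of $y\mapsto g(y,y)$ is a retraction.

In (b), if $K=\mathsf{Or}$, take the defined $c_i$ to be 0 and use $\varepsilon_0(y)$ in place of $y$. For $w\in B$ we have $g(w,*)=*$. On $B^2$, the operation $g$ is $w$ or $\neg w$. Negating $w$ in the latter case gives a guard. ∎

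**Lemma A.9.** *If $\wedge\in K$, the logic is tractable or hard.*

*Proof.* Write $\wedge$ for a definable operation acting as conjunction on $B$.

**Case 1: $K=\mathsf{All}$.** If some definable unary operation has range exactly $B$, passing all variables through it shows hardness. Otherwise every total formula is constant, which makes $F=\{1,*\}$ tractable.

In that situation every definable unary operation that permutes $B$ also fixes $*$. Apply this to $\neg x$, $x\wedge1$, $1\wedge x$ and $x\wedge x$, and use the congruence. A formula built from $\neg$ and $\wedge$ is then undefined as soon as one of its variables is. So $F=\{1\}$ is hard.

**Case 2: $K\subseteq\mathsf{Mon}$ and $F=\{1\}$.** By Lemma A.2, assume there is no conjunction for $F$. Then $\wedge$ takes the value 1 at $(1,*)$, $(*,1)$ or $(*,*)$. This gives a retraction $\tau$ with $\tau(*)=1$.

No definable $u$ has $u(*)=0$ and $u(1)\ne0$. Otherwise $\tau(x)\wedge\tau(u(x))$ would be a retraction sending $*$ to 0, and applying it to both arguments of $\wedge$ would give a conjunction for $F$. It follows that if $x\in E^n$ solves $t$, so does every $x'\le x$ in $E^n$ with $\delta_t(x')=1$. For tame $T$ we can list and test the minimal points at which $\delta_t=1$.

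Let $T=\mathsf{Mon}$. If solutions can always be chosen with at most one defined variable, the logic is tractable. Otherwise, freeing two ones of a minimal solution gives a binary $h$ with $h(1,1)=1$ that is undefined whenever an argument is. As $h$ is not a conjunction for $F$, we have $h(0,1)=1$ or $h(1,0)=1$. So $\varepsilon_1$ is definable. Composing it with operations of pattern $\wedge$ and $\vee$ allows us to apply Lemma A.3 to $E$.

**Case 3: $K\subseteq\mathsf{Mon}$ and $F=\{1,*\}$.** Non-total formulae have solutions. Consider the family $\mathcal S$ of sets $[t=1]$ with $t$ total. If it lacks one of the relations $\{0\},\{1\}$, Lemma A.5(a) reduces the problem to constant valuations. So assume it contains both. Total formulae can be joined by $\wedge$, so either the logic is hard or some Schaefer operation $m$ preserves $\mathcal S$.

Suppose there is a retraction $\tau$. Take a total $u$ with $u(1)=1$ and $u(*)=0$. For every $t$, the total formula $\tau(t)\wedge u(t)$ equals 1 exactly when $t$ does. Lemma A.1(b) applies with $X=\{1\}$.

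Suppose there is no retraction. By Lemma A.8(a), the local functions that occur at a total node depend only on its total arguments. By induction, the value of a total formula depends only on the pattern of the valuation. So $\mathcal S$ is closed under substitutions from $T$, and by Lemma A.5(b) we may choose $m$ to commute with $T$.

If $m$ is $\wedge$ or $\vee$, then $T$ is monotone. Hence $\tilde t$ is total whenever $t$ is, and Lemma A.1(a) applies. Otherwise $T\subseteq\mathsf{Lin}$, and we compute descriptions as in Lemma A.1(b), for total nodes only, using
$$[f(s_1,\dots,s_k)=1]=\bigcup_{f(a)=1}\Bigl(\bigcap_j[\delta(s_j)=\delta(a_j)]\ \cap\bigcap_{s_j\text{ total},\ a_j=1}[s_j=1]\Bigr).$$
The pattern conditions here are explicit members of $\mathcal S$. ∎

We are left with $K\subseteq\mathsf{Lin}$ or $K=\mathsf{Or}$.

**Lemma A.10.** *For such $K$, if $T=\mathsf{Mon}$, the logic is tractable or hard.*

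*Proof.* Take a binary $g$ with $\delta_g=\wedge$. On $B^2$, either it has a constant row or column, or it is $x+y+c$ and has a constant diagonal. Either way some $\varepsilon_\beta$ is definable, and Lemma A.3 applies to $\{*,\beta\}$.

A function in $K$ that takes the value 1 does so with at most one argument different from $\beta$. So a solution can be chosen with at most one variable outside $\{*,\beta\}$. Replace that variable by its value. In the second alternative of Lemma A.3, there is then a solution that is constant on the other variables. All such valuations can be tested. ∎

From now on $T$ is tame. Let $\mathcal G$ be the family of Boolean relations $R$ for which some definable $g$ satisfies
$$g(w,x)=w\cdot R(\delta x)\qquad\text{for all }w\in B,\ x\in V^k.$$
This family is closed under intersections and under substitutions from $T$. Nesting such operations around the constant 1 expresses any conjunction of constraints from $\mathcal G$. Thus *the logic is hard unless a Schaefer operation preserves $\mathcal G$.*

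Given a formula and a pattern $y$ of its variables, let $\pi(y)=(\delta_s(y))_s$ list the patterns of its nodes. If a Schaefer operation $m$ commutes with $T$, the vectors $\pi(y)$ are the models of $m$-closed constraints of bounded arity, one for each connective node. Every tame $T$ commutes with some Schaefer operation.

**Lemma A.11.** *If $K=\mathsf{Lin}$ and $T$ is tame, the logic is tractable or hard.*

*Proof.* Suppose a definable $g(w,y)$ is defined on $B\times V$, and the coefficient of $w$ differs between $y=*$ and $y\in B$. Then $g(w,y)+g(0,y)$ puts $\{0\}$ or $\{1\}$ in $\mathcal G$. Adding $w$ shows that $\mathcal G$ is closed under complements. So it contains every relation, and the logic is hard.

Suppose there is no such $g$. For any definable $h(w,x)$, the coefficient of $w$ is then the same at all $x$ with $h(B,x)\subseteq B$. Indeed, it depends only on $\delta x$. Two comparable patterns are joined by substituting $0$, $*$ or $y$ for each variable, and any two patterns are joined if $\nu(y)$ is available as well. For monotone $T$, compare each pattern with the one in which all variables are defined.

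Now take $x\in\{0,*\}^n$ with $t(x)$ defined, and expand $t$ as a tree. Its value is a sum over the defined occurrences $o$ of connectives. The summand for $o$ is the constant term of its local function, multiplied by the coefficient of $w$ when $o$ is replaced by $w$. We have just shown that this coefficient does not depend on $x$.

Hence $t(x)$ is a polynomial of bounded degree in $\pi(\delta x)$. Apply Lemma A.4, adding the constraint that the root is defined, and evaluate $t$ on the resulting list. This decides whether $t$ takes the value 1 on $\{0,*\}^n$.

If $t$ takes the value 1 at all, it does so with at most one variable equal to 1, and we can try each choice of that variable. When $*\in F$, we also test totality. ∎

### A.4 The proofs for the remaining schemes

Here $T$ is tame and $K\in\{\mathsf{Id},\mathsf{Neg},\mathsf{Or}\}$. A value 1 now reaches the root along a single path.

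A *path* starts at the root and repeatedly passes to an argument in a specified position. It is *total* if all its nodes are. It is *open* under a pattern $y$ if its nodes are defined and, at each step, the local function depends on the position taken. Its *sign* $Q(y)$ is the parity of the number of steps whose local function is a negation. An open path is *accepting* if it ends at a connective, possibly nullary, whose local function is a constant $c$ with $c+Q(y)=1$.

An accepting path makes the formula equal to 1 under every valuation of pattern $y$. Conversely, if $t(x)=1$, follow arguments on which the local functions depend, choosing arguments of value 1 when $K=\mathsf{Or}$. This gives an accepting path, once at most one variable has been replaced by its value. We can try all such replacements.

We can also *make a node $z$ total*, by polynomially many substitutions that together cover all patterns with $\delta_z=1$.

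- If $\delta_z$ is a conjunction, set its variables to 1.
- If it is a disjunction, set one of its variables to 1, in all possible ways.
- If it is affine and nonconstant, solve $\delta_z=1$ for one variable, and substitute a formula with the required pattern function.

Constant $\delta_z$ needs no treatment. Making the root total reduces the case $F=\{1\}$ to total formulae. For $F=\{1,*\}$, non-total formulae have solutions. So in both cases we must decide whether a total formula takes the value 1.

Call a solution $x\in E^n$ *anchored* if some total path, open under $\delta x$, ends at a node $v$ with two properties. First, $v(x)+Q(\delta x)=1$. Second, $v$ has the same value under all valuations in $E^n$ that give its arguments the same pattern as $x$ does.

**Lemma A.12.** *From a total $t$ we can compute polynomially many total formulae, in a fixed definitional expansion, with the following properties. If $t$ has no solution, none of them has one. If $t$ has a solution, one of them has an anchored solution.*

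*Proof.* Suppose first that $K=\mathsf{Or}$ and $\varepsilon_0$ is not definable. Then a non-total $s$ never takes the value 0 on $E^n$. Otherwise we could join such a valuation to one making $s$ undefined, by substituting constants, $y$ and $\nu(y)$ as in Lemma A.8. The result would map 1 to 0 and fix $*$, and by monotonicity it would be $\varepsilon_0$.

Take a solution in $E^n$. Descend through total arguments of value 1 on which the local function depends, as long as possible. At the last node, the local function is constantly 1 or depends on a non-total argument. Such an argument equals 1 whenever it is defined. So the solution is already anchored.

In all other cases both parts of Lemma A.8 are available. After trying the replacements of one variable, we may assume that $t$ has an accepting path if it has a solution. It suffices to make this path total.

Suppose there are both a retraction $\tau$ and a guard $\gamma$. Add the connectives
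$$f^\circ(w_1,\dots,w_k,y_1,\dots,y_k)=\tau f\bigl(\gamma(w_1,y_1),\dots,\gamma(w_k,y_k)\bigr).$$
Put $p^\circ=\tau(p)$ for variables. For $v=f(s_1,\dots,s_k)$, put $v^\circ=f^\circ(s_1^\circ,\dots,s_k^\circ,s_1,\dots,s_k)$. By induction, $v^\circ$ is total and agrees with $v$ wherever $v$ is defined. So $t^\circ$ is equivalent to $t$ and has linear size. Each accepting path of $t$ gives an accepting total path of $t^\circ$.

Otherwise, try each node $z$ as the end of the path and make it total. The accepting path survives one of these substitutions, and both its ends are then total. If it contained a non-total node, Lemma A.8 would give both a retraction and a guard. ∎

The next lemma shows that a formula without solutions supplies the operations needed to control its own paths.

**Lemma A.13.** *Let $t$ be identically 0.*

*(a) For each total path, the set $S$ of patterns under which it is open belongs to $\mathcal G$.*

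*(b) Let $K\subseteq\mathsf{Neg}$. Suppose two total paths differ only in their last step, and each is open under some pattern. Then the logic defines a selector: an operation $G(w_1,w_2,x)$ which, for $w_1,w_2\in B$, equals $w_j$ if $\delta x\in S_j$ and equals 0 otherwise, where $S_1,S_2$ are disjoint and nonempty. Any logic with a selector is hard.*

*Proof.* (a) Write $t$ as a tree, and obtain $C(w,x)$ by replacing the occurrence $u$ at the end of the path with $w$. Since $u$ is total, no pattern changes when $w\in B$. If $\delta x\notin S$, then $C$ does not depend on $w$, and so equals 0.

Let $\delta x\in S$. For $K=\mathsf{Or}$ we have $C(1,x)=1$ and $C(0,x)\le t(x)=0$, as required. For $K\subseteq\mathsf{Neg}$, the map $C(\cdot,x)$ permutes $B$ and vanishes at $u(x)$, so it is $w+u(x)$. Hence $C(C(w,x),x)=w\cdot S(\delta x)$ for all $x$.

(b) The two sets $S_1,S_2$ are disjoint, because a local function depends on at most one argument. Let $C_1,C_2$ be the contexts from (a), and let $C$ result from replacing both occurrences. Then $C(C_1(w_1,x),C_2(w_2,x),x)$ is a selector.

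To reduce 3-SAT, give each Boolean variable its own block $x$, reading $S_1$ as true and $S_2$ as false. For a literal $\ell$ on that variable, let $G_\ell(w,w')$ be $G(w,w',x)$ if $\ell$ is positive and $G(w',w,x)$ if it is negative. Represent a clause by the defined connective
$$w\longmapsto G_{\ell_1}\bigl(w,G_{\ell_2}(w,G_{\ell_3}(w,0))\bigr),$$
and nest these around 1. If the result is 1, every clause has a true literal. Conversely, every satisfying assignment gives the value 1. ∎

**Theorem A.14.** *If $T$ is tame and $K\in\{\mathsf{Id},\mathsf{Neg},\mathsf{Or}\}$, the logic is tractable, hard or exceptional. Exceptional logics are intermediate.*

*Proof.* Assume that a Schaefer operation preserves $\mathcal G$ and that there is no selector, since otherwise the logic is hard. By Lemma A.12, we need a procedure that accepts every total formula with an anchored solution and rejects every formula that is identically 0. It may therefore accept whenever it detects something that Lemma A.13 excludes.

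**Case 1: $K\subseteq\mathsf{Neg}$, and some Schaefer operation $m$ preserves $\mathcal G$ and commutes with $T$.**

Maintain a total path ending at a node $v$. Maintain also $m$-closed constraints whose models are the vectors $\pi(y)$ for which the path is open. Start at the root. The sign of the path is a polynomial of bounded degree in $\pi(y)$.

For each pattern $p$ of the arguments of $v$, add $p$ temporarily to the constraints and apply Lemma A.4. Evaluate the formula at the listed valuations in $E^n$, and accept if one is a solution. If an anchored solution uses the current path, some listed valuation has the same $p$ and the same sign. That valuation is a solution too.

The lists also show which patterns $p$ occur. For each position $j$ holding a total argument, let $P_j$ be the set of occurring patterns whose local function depends on $j$. If the formula is identically 0, at most one $P_j$ is nonempty. That set is $m$-closed, being the image of a member of $\mathcal G$ under a map commuting with $m$.

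Accept if either of these properties fails. Reject if all $P_j$ are empty. Otherwise add the nonempty $P_j$ as a constraint and extend the path. Unless it accepts earlier, this procedure visits every total path that is ever open. So the logic is tractable.

**Preparation for the other cases.** If $K=\mathsf{Or}$, then $\mathcal G$ is closed under unions. It cannot contain both $\{0\}$ and $\{1\}$, since it would then contain all clauses. If $K\subseteq\mathsf{Neg}$ and Case 1 fails, it cannot contain both by Lemma A.5(b). Replacing $\delta$ by $1+\delta$ as our coding of patterns if necessary, we may assume that all members of $\mathcal G$ are upward closed.

A *query* prescribes the values of a bounded number of functions from $T$. If $T\subseteq\mathsf{And}$ or $T\subseteq\mathsf{Or}$, the patterns satisfying a query form polynomially many subcubes: choose one witness for each false conjunction or true disjunction. An upward closed set $S$ meets a subcube iff it contains its greatest point. So, given a membership test for $S$, we can find a member satisfying the query if there is one.

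This also lets us check whether
$$S'=\{y\in S:\text{the local function at }v\text{ depends on position }j\}$$
is upward closed. For each variable $i$, ask whether some $y\in S$ satisfies the condition and ceases to satisfy it when $y_i$ is set to 1. This is a bounded disjunction of queries.

If instead $\neg\in T$, every member of $\mathcal G$ is also downward closed, and so is empty or full. We then check that property in place of upward closure, and answer queries by linear algebra.

**Case 2: $K=\mathsf{Or}$.** For a total node $v$, let $S_v$ be the set of patterns under which some total path to $v$ is open. Membership is decidable by graph reachability.

Process the total nodes from the root downwards. For each total argument of $v$, check the corresponding subset $S'$ of $S_v$, and accept if the check fails. In a formula that is identically 0, this subset is a union of members of $\mathcal G$, so the check succeeds.

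Below the root, each $S_v$ is a union of sets already checked, so queries on it can be answered. For each argument pattern $p$ that occurs on $S_v$, evaluate the formula at one valuation in $E^n$ realizing it. Signs are zero here, so if there is an anchored solution, one of these valuations is a solution. The logic is tractable.

**Case 3: $K\subseteq\mathsf{Neg}$, and Case 1 fails.** If $T\subseteq\mathsf{Or}$, Case 1 would apply with $m=\vee$. If $\neg\in T$, it would apply with the affine operation. So $T=\mathsf{And}$, and some $R\in\mathcal G$ contains two points but not their meet. Substituting constants and identifying variables, and using upward closure, we obtain $y\vee z\in\mathcal G$.

Follow a single total path as in Case 1, using queries and checking upward closure at every step. Accept if a check fails or two continuations are possible. It remains to handle the sign $Q$ on the upward closed set $S$ belonging to each initial segment of this path.

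Suppose $w+\delta(z)$ is not definable. Then $Q$ is constant on $S$. For suppose $Q(y)\ne Q(1,\dots,1)$ with $y\in S$. In the context $C(w,x)$ of the path, replace the variables with $y_i=1$ by constants of that pattern, and all the others by $z$. This defines $w+\delta(z)$ up to negation, and $\neg\in K$ because a nonzero sign occurs. So it suffices to evaluate the formula once for each argument pattern, as in Case 2. The logic is tractable.

If $w+\delta(z)$ is definable, all the conditions of Definition 2.4 hold, and the logic is exceptional.

**Exceptional logics.** Take any exceptional logic, with patterns coded by its $\delta$. Then $T=\mathsf{And}$ and $K=\mathsf{Neg}$. By condition 4, all members of $\mathcal G$ are upward closed. Two nonempty members cannot be disjoint, so there is no selector. The path procedure of Case 3 is therefore available.

Suppose its checks succeed and there is an anchored solution of pattern $y$, whose path ends at $v$. Freeze one zero of $y$ for each argument of $v$ whose nonconstant pattern function vanishes at $y$. Raising the other zeros keeps the path open and preserves the argument pattern at $v$.

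The sign has bounded degree in the node patterns, each of which is a monomial or a constant. So it is a sum of polynomially many monomials in $y$. Apply Fact 3.1 to $1+Q+Q(y)$, as a function of the unfrozen zeros. All but $O(\log n)$ of them can be raised without changing the sign, and the result is still a solution. It can be guessed with $O(\log^2n)$ bits.

For the lower bound, repeat the construction of Theorem 3.2 with the operations from conditions 1 and 3. Call $v$ selected when $\delta(p_v)=0$, and start each $M_I$ from a constant of pattern 1. Starting from 0, add all the $\delta(M_I)$. Then multiply by $\delta(p_u)\vee\delta(p_v)$ for each pair of distinct nonadjacent vertices. The result is the undesignated value 1 when the selected vertices form a clique meeting every class, and the designated value 0 otherwise. ∎

### A.5 Proof of Theorem 3.3

Lemma A.6 handles the logics in which $F$ is a union of classes of a non-identity congruence. Theorem A.7 handles simple schemes. For the remaining schemes, $T=\mathsf{All}$ gives hardness, and Lemma A.9 handles $\wedge\in K$. Otherwise Lemma A.10 handles $T=\mathsf{Mon}$, while Lemma A.11 and Theorem A.14 handle tame $T$. Theorem A.14 also shows that exceptional logics are intermediate.

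For effectiveness, note that the definable operations of any given arity can be listed by closing the projections under the connectives. Every case distinction above can be made by inspecting operations of bounded arity.

- Post's seven sets are distinguished by their binary members.
- The auxiliary operations, including those of Lemma A.3 and Definition 2.4, have at most three arguments.
- Failure of preservation by a Schaefer operation is witnessed by at most three Boolean tuples. Identifying coordinates that agree in each tuple leaves at most eight variables, besides the argument $w$ in the case of $\mathcal G$.
- Identifying coordinates in the same way along one member of $S_1$ and one of $S_2$ reduces a selector to at most four variables, besides $w_1,w_2$.

So a case that applies can be computed from the tables. ∎
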